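# Directed percolation in a slow compressible flow: self-generated disorder and a new scaling regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the field theory of directed percolation in a compressible flow with finite correlation time is singular in the limit of slow flow, because the velocity generates a long-lived random potential. Once this potential is included, the nontrivial frozen regimes reported earlier disappear below four dimensions. We derive a functional renormalization group equation for the potential and find a new infrared stable fixed point. Its time-scale ratio is exponentially small in $1/\varepsilon$, its dynamic exponent is exactly $2-\eta$, and its other exponents are obtained in closed form at leading order.

## 1. INTRODUCTION

Directed percolation (DP) is the generic continuous transition into an absorbing state [1]. Lučivjanský, Antonov, Hnatič, Kapustin and Mižišin [2] constructed the field theory of DP in a compressible Gaussian flow with finite correlation time. They showed that its renormalization requires a vertex $\tilde\psi\psi\,\mathbf v^2$. The one-loop renormalization group (RG) analysis followed in [3, 4], and two-loop results exist for the rapid-change ensemble [5].

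In [3, 4] slow flows are treated by setting the ratio $u_1$ of the velocity and density relaxation rates to zero in the one-loop RG functions. This gives "frozen" scaling regimes, such as the stable point $\mathrm{FP}^{\rm II}_4$ of [4]. We show that this procedure omits a marginal interaction, and obtain three results.

1. At $u_1=0$ the action of [2] is not renormalizable. One more vertex is necessary, and it suffices to all orders.
2. For $d<4$ there is no attractive frozen fixed point at which both the advection couplings and the DP coupling survive.
3. In an open set of parameters previously assigned to the frozen regime, there is a stable fixed point with $\ln(1/u_1^*)\propto1/\varepsilon$ and different exponents.

Several ingredients have precedents. The extra vertex is Janssen's quenched disorder, which by itself makes the DP flow run away [6]. Generation of short-range disorder by other kinds of disorder is known from [7, 8], and the relevance of time-dependent disorder at a clean critical point was studied in [9]. An exponentially small time-scale ratio was found in model C from two-loop logarithms [10]. Our treatment of widely separated times resembles the two-copy RG of [11], and we use the imaginary vector potential of [12]. To our knowledge, the complete flow equations and the fixed point below are new.

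## 2. THE MODEL

The action of [2] for the density $\psi$ and the response field $\tilde\psi$ is

$$
\mathcal J=\int dt\,d^dx\;\tilde\psi\Big\{\partial_t+D_0(\tau_0-\nabla^2)+\mathbf v\cdot\nabla+a_0(\nabla\cdot\mathbf v)-\frac{u_{20}}{2D_0}\mathbf v^2+\frac{D_0\lambda_0}{2}(\psi-\tilde\psi)\Big\}\psi. \tag{1}
$$

The velocity belongs to the Gaussian ensemble of [13], with zero mean and

$$
\langle v_iv_j\rangle(t,\mathbf k)=\tfrac12 g_{10}D_0^2\,(P_{ij}+\alpha Q_{ij})\,k^{2-d-y}\,e^{-u_{10}D_0k^{2-\eta}|t|}. \tag{2}
$$

Here $P$ and $Q$ are the transverse and longitudinal projectors, and $0<\alpha<\infty$ measures compressibility. We expand in $\varepsilon=4-d$, $y$ and $\eta$ at fixed ratios.

We lower the momentum cutoff as $\Lambda e^{-\ell}$ and write a dot for $d/d\ell$. The running cutoff and diffusivity are set to one. Since $\psi$ does not act back on $\mathbf v$, the running dynamic exponent $z$ satisfies, to all orders,

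$$
\dot u_1=(z-2+\eta)\,u_1. \tag{3}
$$

Put $\mathbf A=\mathbf v/2$, $b=a-\frac12$ and $\kappa=1-2u_2$. Allowing for an extra potential $V$, the part of (1) bilinear in the scalar fields is $\tilde\psi(\partial_t+H)\psi$, where

$$
H=-\nabla_A^2+\Phi,\qquad \nabla_A=\nabla-\mathbf A,\qquad \Phi=\tau+V+2b\,\nabla\cdot\mathbf A+\kappa\mathbf A^2 .
$$

We use the charges

$$
G=\frac{g_1}{64\pi^2},\qquad M=\kappa G,\qquad B=4b^2\alpha G,\qquad g=\frac{\lambda^2}{64\pi^2}.
$$

## 3. RENORMALIZATION GROUP ANALYSIS

### 3.1. The missing counterterm

Let $u_1=0$, so that velocity lines carry no frequency. Deleting them from a one-irreducible graph leaves $n$ connected *clusters* of scalar lines, each of which conserves frequency separately.

Every vertex has an incoming and an outgoing scalar leg. A nonzero cluster therefore has at least one external $\psi$ and one external $\tilde\psi$, since otherwise it contains a closed retarded loop.

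In the logarithmic theory, $\psi$ and $\tilde\psi$ have dimension 2 and $\mathbf v$ has dimension 1. After the $n$ frequency delta functions are extracted, the degree of divergence is

$$
d_\Gamma=4+2n-2N_\psi-2N_{\tilde\psi}-N_v\le4-2n .
$$

The case $n=1$ gives the counterterms of [2]. For $n\ge2$ there is exactly one more divergent structure, with $n=N_\psi=N_{\tilde\psi}=2$ and $N_v=0$:

$$
-\frac{8\pi^2w}{2}\int d^dx\,\Big(\int dt\,\tilde\psi\psi\Big)^2. \tag{4}
$$

This vertex is equivalent to a static, spatially white Gaussian potential $V$. It is marginal, so adding it does not change the count.

**Result 1.** *At $u_1=0$, the action (1) with (4) added is renormalizable to all orders. Without (4) it is not, because the one-loop divergence of this structure has the coefficient*

$$
S=6(M-G)^2+2(\alpha M-B)^2=8G^2\big\{3u_2^2+\alpha^2[u_2-2a(1-a)]^2\big\}. \tag{5}
$$

The coefficient is computed below. For $G>0$ it vanishes only if $u_2=0$ and $a\in\{0,1\}$.

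### 3.2. One-loop flow for a static velocity

Normalize the shell integral by $\int_q q^{-4}=\ell$. The shell fields then have propagators $\langle A'_iA'_j\rangle=C_{ij}=G(P_{ij}+\alpha Q_{ij})/q^2$ and $\langle V'V'\rangle=w$. Write $W=w+B$, and let $\{\cdot,\cdot\}$ denote the anticommutator.

**Advection graphs.** The part of $H$ linear in the shell fields is

$$
H_1=\{\mathbf A',\nabla_A\}+2b\,\nabla\cdot\mathbf A'+V'+2\kappa\,\mathbf A\cdot\mathbf A' .
$$

It contributes $-\langle H_1(\partial_t+H)^{-1}H_1\rangle$ to $H$.

Omit the last term of $H_1$ for the moment. The expression is then covariant under gauge transformations of $\mathbf A$ at fixed $\Phi$. Its logarithmic part is a combination of $\nabla_A^2$ and $\partial_t+\Phi$, and can be read off at $\mathbf A=0$. With $\Omega=-i\omega+\tau$,

$$
\int_q\frac{4(p+aq)_i\,(p+(1-a)q)_j\,C_{ij}-w}{\Omega+(\mathbf p+\mathbf q)^2}\;\to\;\ell\big[(3-\alpha)G\,p^2+(W-\alpha G)\,\Omega\big].
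$$

Now restore the last term. Inserted once, in either order, it gives

$$
-i\ell M\big[(3+2b\alpha)\,\mathbf A\cdot\mathbf p'+(3-2b\alpha)\,\mathbf A\cdot\mathbf p\big]
$$

between incoming momentum $\mathbf p$ and outgoing momentum $\mathbf p'$. By covariance this is $-\ell M[3\{\mathbf A,\nabla_A\}+2b\alpha\nabla\cdot\mathbf A]$. Inserted twice, it gives $-\ell(3+\alpha)\kappa M\mathbf A^2$.

**The DP bubble.** This graph propagates a pair of particles. Their centre of mass has the operator $X=\partial_t-\frac12(\nabla-2\mathbf A)^2+2\Phi$. The velocity gradient acts antisymmetrically on the relative coordinate and drops out at first order. The graph is $\frac{\lambda^2}{16\pi^2}\int_q(2q^2+X)^{-1}$, with logarithmic part $-g\ell X$.

Together these contributions turn $\partial_t+H$ into

$$
Z_t\partial_t-Z_D\nabla_A^2+Z_\Phi\Phi-\ell\Big[(3M+\tfrac g2)\{\mathbf A,\nabla_A\}+2b\alpha M\,\nabla\cdot\mathbf A+\big((3+\alpha)\kappa M-\tfrac g2\big)\mathbf A^2\Big],
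$$

where

$$
Z_t=1+(W-\alpha G-g)\ell,\qquad Z_D=1+\big((3-\alpha)G-\tfrac g2\big)\ell,\qquad Z_\Phi=Z_t-g\ell .
$$

The anticommutator is absorbed by $\mathbf A\to[1-(3M+g/2)\ell]\mathbf A$.

**The cubic vertices.** Their relative corrections are

$$
\ell\big[-4g+2(W-\alpha G)+w+\alpha G(1\pm2b)^2\big].
$$

The first term is the usual DP triangle [1]. The second comes from a shell line joining an incoming to an outgoing leg. The rest comes from a line joining the two like legs. The charge $g$ is proportional to the product of the two vertices divided by $Z_tZ_D^2$.

**The generated potential.** At zero external momentum, the terms quadratic in the shell fields are

$$
\delta V=\sum_{\mathbf q}\Big[(\kappa-1)|\mathbf A'^{\perp}_{\mathbf q}|^2+\kappa|A^\parallel_{\mathbf q}|^2-\big|2bA^\parallel_{\mathbf q}+V'_{\mathbf q}/q\big|^2\Big],\qquad A^\parallel_{\mathbf q}=i\hat{\mathbf q}\cdot\mathbf A'_{\mathbf q}.
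$$

The mean of $\delta V$ shifts the critical point. By Wick's theorem, with three transverse components, its variance is $\ell(S+4Bw+2w^2)$. This establishes (5).

**Flow equations.** Put $\gamma=W-3G-\frac32g$ and $\phi=\varepsilon+2\gamma$. After rescaling,

$$
\begin{aligned}
\dot G&=G\,(y-6M-g),\\
\dot M&=M\,[y+\gamma-(3+\alpha)M]+\tfrac12gG,\\
\dot B&=B\,(y+2\gamma-2\alpha M),\\
\dot g&=g\,[\varepsilon-6g+5W-(6-\alpha)G],
\end{aligned}\tag{6}
$$

and

$$
\dot w=F(w),\qquad F(x)=2x^2+(\phi+4B)\,x+S. \tag{7}
$$

The running exponents are

$$
z=2+W-3G-\tfrac g2,\qquad \frac1{\nu_\perp}=z-g,\qquad \Delta_\psi+\Delta_{\tilde\psi}=d+W-\alpha G-g. \tag{8}
$$

We call (6) with $w\equiv0$ the *truncated flow*. For $\alpha\to\infty$ it coincides with the frozen limit of Eq. (25) of [4], whose charges are $4\alpha G$ and $4g$. As a second check, any fixed point with $M=0$ and $B>0$ has $\nu_\perp=2/(4-y)$, which is the Weinrib–Halperin relation [7].

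### 3.3. Finite correlation time

For $u_1>0$ the vertex (4) has a finite memory, so Result 1 does not contradict [2]. The memory is long, however. We measure it by

$$
\Theta=\tfrac12\ln(1/u_1).
$$

The coefficient of $\tilde\psi\psi(t)\,\tilde\psi\psi(t')$ becomes a function $w(\ell,\theta)$ of $\theta=\frac12\ln|t-t'|$.

Scalar lines with momenta at or above the cutoff decay within a time of order one. Every cluster is therefore short, and the graphs of Section 3.2 apply with the following changes:

- A $V$ line inside one cluster carries $w(\ell,\theta)$ with $\theta=O(1)$.
- A $V$ line between two distant clusters carries $w$ at their separation $\theta$.
- A velocity line between two distant clusters acquires the factor $\rho=e^{-u_1|t-t'|}=\exp(-e^{2(\theta-\Theta)})$.

At fixed physical time, $\dot\theta=-z/2$. Hence

$$
\partial_\ell w-\tfrac z2\,\partial_\theta w=2w^2+(\phi+4B\rho)\,w+S\rho^2 .
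$$

We take all charges of order $\varepsilon$ and $\Theta$ of order $1/\varepsilon$. Then $w$ varies on the scale $\theta\sim1/\varepsilon$. With relative error $O(\varepsilon)$ we may replace $\theta=O(1)$ by $0$, $z/2$ by $1$, and $\rho$ by a step function.

Each further loop costs a factor $\varepsilon$ and brings no factor $\Theta$, since time integrals inside a cluster converge at $u_1=0$. Vertices with three or more clusters are irrelevant by Section 3.1. The complete leading-order flow is thus

$$
(\partial_\ell-\partial_\theta)\,w=F(w)\quad(0<\theta<\Theta),\qquad w(\ell,\Theta)=0,\qquad \dot\Theta=\tfrac12(2-\eta-z), \tag{9}
$$

together with (6). In (6), (8) and $\phi$, the symbol $w$ now means $w(\ell,0)$.

Equation (9) sums the powers of $\varepsilon\ln u_1$. Its first iterate, $w=S\Theta$, can be checked in ordinary perturbation theory. For transverse modes, the two-loop self-energy with two $\mathbf v^2$ vertices gives

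$$
\delta Z_t=2(\kappa-1)^2\int_{q_1}\int_{q_2}\frac{\operatorname{tr}C(\mathbf q_1)C(\mathbf q_2)}{[(\mathbf q_1+\mathbf q_2)^2+u_1(q_1^2+q_2^2)]^2}.
$$

The region $\sqrt{u_1}\,q_1\ll|\mathbf q_1+\mathbf q_2|\ll q_1$ contributes $6(M-G)^2\Theta\ell$, as predicted.

### 3.4. Absence of a frozen regime

By a frozen fixed point we mean a limit with $\Theta\to\infty$ in which $w$ is independent of $\theta$. It is a zero of (6) and (7).

**Result 2.** *For $\varepsilon>0$, the flow (6), (9) has no attractive frozen fixed point with $g>0$ and $(G,M,B)\ne0$.*

Suppose there is one. If $S=0$, then $M=G>0$ and $B=\alpha G$. The relation $\dot M-\dot G=wG$ forces $w=0$, and then $\dot B/B-\dot G/G=-2g\neq0$. So $S>0$, and hence $w>0$.

Put $\sigma=S/w$. The equations $\dot g=0$ and $F(w)=0$ give

$$
3g=w-B+\alpha G-\sigma,\qquad \varepsilon=(6+\alpha)G-3w-7B-2\sigma. \tag{10}
$$

Since $3w+2\sigma\ge2\sqrt{6S}$, positivity of $\varepsilon$ implies $G>0$ and

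$$
48\big[3(M-G)^2+(\alpha M-B)^2\big]<(6+\alpha)^2G^2. \tag{11}
$$

Then $\dot M=0$ requires $M\ne0$, and the growth rate of $B$ equals $-g(1+G/M)$. If $M<0$, this rate is nonpositive only for $M\le-G$, which violates (11). Therefore $M>0$ and $B=0$.

The equations are homogeneous, so we set $M=1$ and $G=1+r$. Then

$$
r(g-6)=2(\alpha-w),\qquad \sigma w=6r^2+2\alpha^2,\qquad 48(3r^2+\alpha^2)<(6+\alpha)^2(1+r)^2. \tag{12}
$$

*Case $\alpha<3/2$.* Along a characteristic of (9), $w$ starts from zero. It cannot pass the smaller root of $F$, so $2w^2\le S$. Thus $\sigma\ge2w$ and $\sigma\ge2\alpha^2/w$, which together give $\sigma\ge w+\alpha$.

By (10), $3g\le\alpha r$, so $r>0$. The inequality in (12) gives $r<5/3$, whence $g<5/6$. But $2w^2\le S$ also gives $w\le\alpha+\sqrt3\,r$, so the first equation of (12) yields $g\ge6-2\sqrt3$. This is a contradiction.

*Case $3/2\le\alpha\le5$.* The Cauchy–Schwarz inequality and (12) give $48<(6+\alpha)^2/3+(1+6/\alpha)^2$. The right side is convex in $\alpha$ and is below 46 at both ends of the interval, a contradiction.

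*Case $\alpha>5$.* The ratio $(1+r)^2/(3r^2+\alpha^2)$ increases on $-1<r\le4$. The inequality in (12) fails at $r=4$, because $23\alpha^2-300\alpha+1404>0$. Hence $r>4$.

By (10), $\varepsilon=3g+6G-4w-\sigma$. Eliminating $g$, the condition $\varepsilon>0$ becomes

$$
\sigma+(4+6/r)\,w<6\,(4+r+\alpha/r).
$$

Bound the left side below by $2\sqrt{(4+6/r)S}$ and square. This gives

$$
(15r^2-36r-144)+\alpha\Big[\alpha\Big(8+\frac{12}r-\frac9{r^2}\Big)-18-\frac{72}r\Big]<0 .
$$

The first term is at least $-48$ and the second exceeds $80$. This last contradiction proves Result 2.

### 3.5. The new fixed point

We now look for stationary solutions with finite $\Theta$, with $B=0$ (that is, $a=1/2$), and with $G,M,g>0$. Equations (6) and (9) give

$$
\begin{aligned}
&y=6M+g, &&\varepsilon=6g+(6-\alpha)G-5w,\\
&(G-M)(\tfrac g2-3M)=M(\alpha M-w),\quad &&\eta=3G+\tfrac g2-w .
\end{aligned}\tag{13}
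$$

The three linear equations yield

$$
M^*=\frac{y-g^*}6,\qquad G^*=\frac{7g^*/2+5\eta-\varepsilon}{9+\alpha},\qquad w^*=3G^*+\frac{g^*}2-\eta. \tag{14}
$$

The remaining equation becomes $c_2g^2+2c_1g+c_0=0$, with

$$
\begin{aligned}
c_2&=90-6\alpha-\alpha^2,\\
c_1&=(72+3\alpha)\eta-9\varepsilon-(9+\alpha)(3-\alpha)y,\\
c_0&=(9+\alpha)\,y\,[(3-\alpha)y-6\eta].
\end{aligned}
$$

The stability analysis below selects the root

$$
g^*=\frac{-c_1+\sqrt{c_1^2-c_0c_2}}{c_2}, \tag{15}
$$

understood as a limit when $c_2=0$.

The profile solves $-\partial_\theta w=F(w)$ with $w(\Theta)=0$. It exists if $w^*>0$ and $F>0$ on $[0,w^*]$, and it fixes the time-scale ratio:

$$
\ln\frac1{u_1^*}=2\Theta^*=\int_0^{w^*}\frac{2\,dx}{2x^2+\phi x+S},\qquad \phi=\varepsilon-2\eta-2g^*. \tag{16}
$$

This is of order $1/\varepsilon$, as assumed. From (8), the exponents are

$$
z=2-\eta,\qquad \frac1{\nu_\perp}=2-\eta-g^*,\qquad \Delta_\psi=\Delta_{\tilde\psi}=\frac d2+\frac{(3-\alpha)G^*-\eta}2-\frac{g^*}4. \tag{17}
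$$

The first is exact by (3), since $u_1^*\ne0$. The others have $O(\varepsilon^2)$ corrections.

**Result 3.** *The fixed point (14)–(16) exists and is infrared stable in each of the following cases.*

(i) *The truncated flow has a linearly stable zero with $G,M,g>0$, and $\eta$ lies in a sufficiently short interval below the value $\eta_f=3G+g/2$ at that zero.*

(ii) *$\varepsilon>0$, $\xi<1$ is fixed, $\Delta=(6y-\varepsilon)/\varepsilon>0$ is sufficiently small, and $0<w^*\le\xi(6y-\varepsilon)/5$. Here $\eta=y/2-w^*+O(\varepsilon\Delta^2)$.*

(iii) *$\alpha=6$, $\varepsilon>0$, and the ratios $\varepsilon:y:\eta$ are close to $43:12:8$.*

By (3), the truncated flow assigns all $\eta<\eta_f$ to the frozen regime. Case (i) shows that the new regime takes over along this whole boundary. Case (iii) shows that it also occurs far from the boundary.

### 3.6. Stability

The perturbation $\delta B$ evolves independently and decays at the rate $g(1+G/M)$. For the other variables we take perturbations proportional to $e^{s\ell}$. Stability means that there is no solution with $\operatorname{Re}s\ge0$.

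Define

$$
h=\tfrac g2-3M,\qquad j=\tfrac12(G-3M),\qquad m=(3+\alpha)M+\frac{gG}{2M},\qquad c=6-\alpha .
$$

Linearizing (6), with $\delta w=\delta w(\theta=0)$, gives

$$
\begin{pmatrix}s&6G&G\\-h&s+m&-j\\cg&0&s+6g\end{pmatrix}
\begin{pmatrix}\delta G\\\delta M\\\delta g\end{pmatrix}
=\begin{pmatrix}0\\M\\5g\end{pmatrix}\delta w .
$$

The determinant is

$$
\chi(s)=s^3+(m+6g)s^2+(6mg+6Gh-cGg)s+Gg\mathcal D,\qquad \mathcal D=36h-c(m+6j).
$$

Write $\delta Y=R_Y(s)\,\delta w$ for any quantity $Y$. Cramer's rule gives

$$
\begin{aligned}
\chi R_G&=-G\big[(6M+5g)s+g(36M+5m+30j)\big],\\
\chi R_M&=Ms^2+g(6M+5j)s-Gg(5h+cM),\\
\chi R_g&=5gs(s+m)+6Gg(5h+cM).
\end{aligned}
$$

From these,

$$
R_z=1-3R_G-\tfrac12R_g,\qquad R_\phi=2-6R_G-3R_g,\qquad R_S=12(G-M)(R_G-R_M)+4\alpha^2MR_M .
$$

Using the third equation of (13), one finds

$$
R_z(0)=1+\frac{90G+33\alpha M-15w}{\mathcal D},\qquad c_2g+c_1=3\mathcal D\,R_z(0). \tag{18}
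$$

The linearized transport equation has the homogeneous solution $e^{s\theta}F(w^*(\theta))$. Variation of constants gives

$$
\delta w=L(s)\,\delta w+F(w^*)\,e^{-s\Theta}\delta\Theta,
$$

where

$$
L=I_0R_S+I_1R_\phi,\qquad I_k(s)=F(w^*)\int_0^{w^*}\frac{x^k\,e^{-s\theta(x)}}{F(x)^2}\,dx,
$$

and $\theta(x)$ is the inverse of the profile. Since $s\,\delta\Theta=-\frac12R_z\,\delta w$, the characteristic equation is

$$
s\,[1-L(s)]+\tfrac12F(w^*)\,e^{-s\Theta}R_z(s)=0. \tag{19}
$$

**Criterion.** The fixed point is stable for small $\varepsilon$ if

- (a) all zeros of $\chi$ have negative real part;
- (b) $1-L$ has no zero with $\operatorname{Re}s\ge0$;
- (c) $R_z(0)>0$.

To see this, note that $L\to0$ at infinity in the right half-plane. By (b), $1-L$ is bounded away from zero there, and $1-L(0)>0$. The second term of (19) is $O(\varepsilon^2)$, so a root in that half-plane would have $|s|=O(\varepsilon^2)$. The only root of that size is

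$$
s\simeq-\frac{F(w^*)\,R_z(0)}{2[1-L(0)]},
$$

which is negative by (c). Conditions (a) and (c), with (18), also give $c_2g+c_1>0$, which selects (15).

**Case (i).** At $w=0$, condition (a) holds by assumption, so $\mathcal D>0$. The first three equations of (13) therefore have a smooth solution for small $w>0$.

By (18), $dz/dw=R_z(0)>1$ at $w=0$. This proves (c) and shows that $\eta$ decreases from $\eta_f$ as $w$ grows. Since $S>0$, the profile exists and $|I_k(s)|\le I_k(0)\to0$ as $w\to0$. The functions $R_Y$ remain bounded for $\operatorname{Re}s\ge0$, so $|L|<1$ there and (b) holds.

**Case (ii).** Measure all rates in units of $\varepsilon$. Equations (13) give

$$
g=\tfrac16+O(\Delta),\qquad G=M[1+O(\Delta)],\qquad (30+\alpha)M+5w=\Delta+O(\Delta^2).
$$

Thus $M$ is of exact order $\Delta$, $S\simeq2\alpha^2M^2$ and $\phi\simeq\frac12$.

The zeros of $\chi$ are close to $-6g$, close to $-g/2$, and at $-s_0$ with $s_0\simeq(30+\alpha)M/6$. This gives (a). Also $R_z(0)=1+O(\Delta)$, which gives (c).

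On $[0,w]$ we have $F(x)=(S+\phi x)[1+O(\Delta)]$. Hence

$$
\Theta=O(\ln\Delta^{-1}),\qquad SI_0(0)\simeq w,\qquad I_1(0)\le F(w)\Theta/\phi=o(1).
$$

For $\operatorname{Re}s\ge0$, $R_\phi$ is bounded and $|R_S|/S\le\mathrm{const}/|s+s_0|$. A zero of $1-L$ in this half-plane would therefore have $|s|=O(\Delta)$. For such $s$, we have $e^{-s\theta}=1+o(1)$ and $R_S/S\simeq2R_M/M\simeq-5/[3(s+s_0)]$. So

$$
1-L=1+\frac{5w}{3(s+s_0)}+o(1).
$$

The real part is at least $1-o(1)$, which proves (b).

**Case (iii).** In units of $\varepsilon/129$ we have $y=36$ and $\eta=24$. The solution of (13) is

$$
(G,M,g,w)=(5,2,24,3),\qquad S=342,\qquad \phi=33 .
$$

Then

$$
\chi=(s+144)(s^2+48s+180),\qquad R_g=\frac{120}{s+144},
$$

$$
R_G=-\frac{660(s+54)}{\chi},\qquad R_S=\frac{72(7s^2+468s-30420)}{\chi}.
$$

Condition (a) is evident, and $R_z(0)=1+801/216$ gives (c).

For $\operatorname{Re}s\ge0$, real $x_1$ and $x_2>0$, one has $|s-x_1|/|s+x_2|\le\max(1,|x_1|/x_2)$. The zeros of the quadratic factor of $\chi$ are approximately $-4.1$ and $-43.9$, and those of $R_S$ are $40.5$ and $-107.3$. Pairing zeros with poles gives

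$$
|R_S|\le84.5,\qquad |R_G|\le1.375,\qquad |R_\phi|\le2+6\cdot1.375=10.25 .
$$

Since $F(x)\ge S+\phi x$ and $F$ is increasing,

$$
I_0(0)\le\frac{wF(w)}{S(S+\phi w)}=\frac{3\cdot459}{342\cdot441}<0.0092,\qquad I_1(0)\le\tfrac32I_0(0).
$$

Hence $|L|<0.92$, which proves (b). The inequalities are strict and persist for nearby ratios. This completes the proof of Result 3.

At this point (16) gives $\ln(1/u_1^*)\simeq1.96/\varepsilon$. The exponents differ from the frozen prediction already at first order:

| | $z$ | $1/\nu_\perp$ |
|---|---|---|
| Truncated flow (frozen point) | $2-0.372\,\varepsilon$ | $2-0.539\,\varepsilon$ |
| Complete flow | $2-\frac{8}{43}\varepsilon\approx2-0.186\,\varepsilon$ | $2-\frac{16}{43}\varepsilon\approx2-0.372\,\varepsilon$ |

## 4. CONCLUSIONS

A slow compressible flow acts on the percolation process as a source of nearly quenched disorder. This adds the vertex (4) to the theory of [2] and removes the nontrivial frozen regimes for $d<4$. In the domain of Result 3, the disorder slows the critical dynamics until its exponent matches that of the velocity, and the disorder then stops growing. The outcome is a stable fixed point with the exponents (17). Its exponentially small value of $u_1^*$ cannot be seen in the one-loop functions of [3, 4].

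These results hold in the sense of the $(\varepsilon,y,\eta)$ expansion. The counterterm structure and the relation $z=2-\eta$ hold to all orders, and the rest is of leading order. We have not computed the prefactor of $u_1^*$ or the full stability region of the new point. Outside that region, Result 2 excludes a nontrivial frozen fixed point but does not identify the asymptotic behaviour.
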